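\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\phimin}{\phi_{\min}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Real}{Re}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{A short proof of the Anosov criterion for $G$-opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

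\begin{document}

\begin{abstract}
Let $G$ be a complex simple Lie group of adjoint type.
We give a short proof of Lema's criterion for a $G$-oper to be quasi-Hitchin.
Along a hyperbolic geodesic the oper is a bounded perturbation of a constant self-adjoint system, and one indefinite Hermitian form on the Lie algebra controls all the simple roots at once.
The resulting criterion is explicit, involves no derivatives of the differentials, and is uniform over Teichm\"uller space.
We also show that the unspecified constant in Lema's theorem cannot in general take the value suggested by the original proof.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From the Ahlfors-Weill Theorem to opers}

Let $X$ be a closed hyperbolic Riemann surface.
Each holomorphic quadratic differential on $X$ deforms the Fuchsian projective structure, and Ahlfors and Weill \cite{AW} proved that the holonomy stays quasi-Fuchsian while the differential has norm less than $\frac12$ in curvature $-1$.
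There are two classical ways to study such bounds.
One can build a surface in $\HH^3$ and estimate its principal curvatures, as Epstein did \cite{Eps}.
One can also restrict the Schwarzian differential equation to a geodesic, as Nehari did for his univalence criterion \cite{Neh}.

For a complex simple Lie group $G$ of adjoint type, the role of projective structures is played by the $G$-opers of Beilinson and Drinfeld \cite{BD}.
They are parametrized by tuples
$$\vec\alpha=(\alpha_1,\dots,\alpha_l)\in\bigoplus_{i=1}^l H^0(X,K^{m_i+1}),$$
where $m_1\le\dots\le m_l$ are the exponents of the Lie algebra $\g$, and $\vec\alpha=0$ is the Fuchsian oper.
We use the normalized parametrization of \cite{Lema}, recalled in Section \ref{sec:opers}.

\begin{defi}[\cite{Lema}]
An oper is \emph{quasi-Hitchin} if some path of opers, all with $\Delta$-Anosov holonomy, joins it to the Fuchsian oper.
\end{defi}

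Let $(e,h,f)$ be a principal triplet and $\kappa$ the Killing form.
Write $\phimin$ for the least angle between $h$ and a wall of its Weyl chamber, and $\phi_{\Theta_S}$ for the least angle between $h$ and a wall given by a short root.
Norms of differentials are taken in curvature $-2$, and we set $|\vec\alpha|^2=\sum_i\norm{\alpha_i}^2$, a function on $X$.
Lema proved the following higher rank version of the Ahlfors-Weill Theorem.

\begin{thm}[{\cite[Theorem 1.5]{Lema}}]
\label{thm:lema}
There is a constant $c_\g$, depending only on $\g$, such that the oper defined by $\vec\alpha$ is quasi-Hitchin whenever
\begin{equation}
\label{eq:lema}
\frac{\Big(\sum_{i=1}^l \big(m_i\norm{\alpha_i}^2+\norm{\nabla\alpha_i}^2\big)\Big)^{1/2}+\frac{l c_\g}{2}|\vec\alpha|^2}
{\big(1-\frac{\norm{\alpha_1}}{2}\big)^2+\frac14\sum_{i=2}^l\norm{\alpha_i}^2}
\le 2\sqrt{\kappa(e,f)}\,\cos^2(2\phi_{\Theta_S})
\end{equation}
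holds at every point of $X$.
\end{thm}

The proof in \cite{Lema} follows Epstein.
It attaches to the oper a surface in the symmetric space of $G$, bounds the second fundamental form of that surface through the Gauss equation and a Bochner identity, and applies Davalo's theory of nearly geodesic immersions \cite{Dav}.
In this article we follow Nehari, and use only a first order linear ODE.

\subsection{Main results and an open question}

Let $\mu$ be the Cartan projection, $\tilde x_0\in\tilde X$ a lift of the basepoint, and $d$ the hyperbolic distance.

\begin{thm}
\label{thm:main}
Suppose that $|\vec\alpha|\le\frac12\sin\phimin$ at every point of $X$.
Then the holonomy $\rho$ of the oper defined by $\vec\alpha$ satisfies
\begin{equation}
\label{eq:gap}
\beta\big(\mu(\rho(\gamma))\big)\ge\frac{1}{\sqrt2}\,d(\tilde x_0,\gamma\tilde x_0)
\end{equation}
for every simple root $\beta$ and every $\gamma\in\pi_1(X)$, and the oper is quasi-Hitchin.
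\end{thm}

\begin{coro}
\label{coro:lema}
Theorem \ref{thm:lema} holds with
$$c_\g=\frac{\sqrt{\kappa(e,f)}}{l}\left(1+\frac{16}{\sin^2\phimin}\right),$$
even if the first term of the numerator in \eqref{eq:lema} is deleted.
\end{coro}

The radius in Theorem \ref{thm:main} does not depend on $X$, which answers \cite[Question 1.8]{Lema} in the affirmative.
For $PGL_n(\CC)$ the argument allows $|\vec\alpha|<\sin\phimin$, and for $n=2$ this is exactly the Ahlfors-Weill bound (Remark \ref{rmk:pgln}).
For comparison, the argument of \cite{Lema} runs under the angle condition of \cite[Theorem 5.2]{Lema}, which forces $(\sum_{i\ge2}\norm{\alpha_i}^2)^{1/2}\le 2\tan\phimin$.
In rank at least two, this is less than five times our radius.

Theorem \ref{thm:lema} does not specify $c_\g$.
The estimates in \cite[Section 6.3]{Lema} suggest a value, which for $PGL_n(\CC)$ is $O(n^{3/2})$, whereas ours has order $n^4$.
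The next result shows that the suggested value has to be increased.
Recall that an oper is \emph{cyclic} if $\alpha_i=0$ for all $i<l$.

\begin{prop}
\label{prop:example}
Fix $X$ and let $G=PGL_n(\CC)$.
For all large $n$ there is an $\alpha\in H^0(X,K^n)$, with $\norm{\alpha}\le 7/n$ everywhere, whose cyclic oper does not have $\Delta$-Anosov holonomy.
This oper satisfies \eqref{eq:lema} whenever $c_\g\le n^3/40$.
It also satisfies the explicit inequality for cyclic opers in \cite[Theorem 1.6]{Lema}.
\end{prop}

Thus the cyclic criterion of \cite{Lema} fails as printed for large $n$, and Theorem \ref{thm:main} can be used in its place.
Theorem \ref{thm:main} and Proposition \ref{prop:example} leave a factor of order $\sqrt n$ undecided.

\begin{ques}
For $G=PGL_n(\CC)$, how large can $r$ be if $|\vec\alpha|<r$ is to imply the quasi-Hitchin property on every $X$?
Its order lies between $n^{-3/2}$ and $n^{-1}$.
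\end{ques}

The tool we use is classical.
Indefinite forms that increase along solutions are a standard way to prove exponential dichotomies \cite{Cop} and dominated splittings \cite{Woj,AS}, and Lemma \ref{lemma:form} is an instance of this method.
The closest work on Anosov representations is that of Bronstein and Davalo \cite{BrD} and of Bronstein, Davalo and Li \cite{BDL}.
For certain cyclic Higgs bundles they construct cones, and in \cite{BDL} sublevel or superlevel sets of Hermitian forms, that are nested along a geodesic flow.
Our contribution is to apply the method to opers, in the adjoint representation, where a single gap suffices.
We do not recover the results of \cite{Lema} on domains of discontinuity, which rely on the surfaces.

\subsection{Structure of the article}

Section \ref{sec:lie} collects some Lie theory, and Section \ref{sec:opers} writes an oper as an ODE along a geodesic.
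Section \ref{sec:criterion} proves Theorem \ref{thm:main} and Corollary \ref{coro:lema}.
Proposition \ref{prop:example} is proved in Appendix \ref{app:example}, on which nothing else depends.

\subsection{Notation and Conventions}

\begin{description}
\item[Riemann surfaces]
The metric $H=H(z)|dz|^2$ on $X$ has curvature $-2$.
A section $\alpha(z)dz^j$ of $K^j$ has norm $|\alpha(z)|H(z)^{-j/2}$, and $\nabla$ is the Chern connection.
We identify $TX$ with $K^{-1}$, on which $\nabla$ is the Levi-Civita connection.
\item[Linear algebra]
We regard $G$ as a group of automorphisms of $\g$.
An endomorphism of a Hermitian space has singular values $\sigma_1\ge\sigma_2\ge\cdots$ and operator norm $\norm{\cdot}_{op}$.
\end{description}

\section{Lie theory preliminaries}
\label{sec:lie}

\subsection{Principal triplets}

We refer to \cite{Kos} for the standard facts in this paragraph.
The triplet satisfies $[h,e]=e$, $[h,f]=-f$ and $[e,f]=h$.
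It gives a grading $\g=\bigoplus_{j\in\ZZ}\g_j$ by the eigenvalues of $\ad h$, and $\g_0$ is a Cartan subalgebra.
Let $\mathfrak a\subset\g_0$ be the real span of the coroots.
We call a root positive if it is positive on $h$.
The simple roots $\beta\in\Delta$ then satisfy $\beta(h)=1$.
We write $N$ for the number of positive roots, and $L$ for the length of a long root.

Let $\theta$ be the antilinear Cartan involution with $\theta e=-f$ and $\theta h=-h$, and let $U\subset G$ be the corresponding maximal compact subgroup.
We give $\g$ the $U$-invariant Hermitian product $\langle x,y\rangle=-\kappa(x,\theta y)$, for which $(\ad x)^*=-\ad(\theta x)$.
The angle between $h$ and the wall of $\beta\in\Delta$ has sine $1/(\norm{\beta}\norm{h})$.
Hence
\begin{equation}
\label{eq:angle}
\norm{h}^2=\kappa(h,h)=\kappa(e,f),\qquad \sin\phimin=\frac{1}{L\norm{h}}.
\end{equation}

A \emph{normalized} basis of $\ker(\ad e)$ consists of vectors $e_{m_i}\in\g_{m_i}$ of norm $\norm{h}$, with $e_{m_1}=e$.
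These are automatically orthogonal, except for one pair of equal weight in type $D_{2k}$.
We choose that pair orthogonal, as the computations in \cite{Lema} implicitly do.
Remark \ref{rmk:variants} covers other choices.

\begin{lemma}
\label{lemma:lie}
\leavevmode
\begin{enumerate}
\item The operator $\ad(e+f)$ is self-adjoint. Its eigenvalues lie in $\sqrt2\,\ZZ$, and exactly $N$ of them are negative.
\item Every $x\in\g$ satisfies $\norm{\ad x}_{op}\le\sqrt2\,L\norm{x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Self-adjointness follows from $\theta(e+f)=-(e+f)$.
The automorphism $\exp(\sqrt2\ad e)$ sends $e+f$ to $f+\sqrt2h$.
The operator $\ad(f+\sqrt2h)$ is block triangular for the grading, and its diagonal block on $\g_j$ is the scalar $\sqrt2j$.

(2) Write $x=p+iq$ with $\theta p=-p$ and $\theta q=-q$, so that $\norm{x}^2=\norm{p}^2+\norm{q}^2$.
Each of $p,q$ is $U$-conjugate to some $y\in\mathfrak a$, and $\norm{\ad y}_{op}=\max_\beta|\beta(y)|\le L\norm{y}$, the maximum being over all roots.
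Thus $\norm{\ad x}_{op}\le L(\norm{p}+\norm{q})\le\sqrt2\,L\norm{x}$.
\end{proof}

\subsection{The Anosov condition}

Every $g\in G$ lies in $U\exp(\ad\mu(g))\,U$ for a unique $\mu(g)$ in the closed positive chamber of $\mathfrak a$.
As in \cite{Lema}, and following \cite{KLP,BPS}, we call $\rho:\pi_1(X)\to G$ \emph{$\Delta$-Anosov} if there are $C,C'>0$ with
$$\beta(\mu(\rho(\gamma)))\ge C|\gamma|-C'\qquad\text{for all }\beta\in\Delta,\ \gamma\in\pi_1(X),$$
where $|\gamma|$ is a word length.

The singular values of $g$ on $\g$ are the numbers $e^{\beta(\mu(g))}$, one for each root, together with $l$ ones.
The $N$ largest come from the positive roots, and the least of these comes from a simple root.
Therefore one singular value detects all of $\Delta$:
\begin{equation}
\label{eq:sigmaN}
\log\sigma_N(g)=\min_{\beta\in\Delta}\beta(\mu(g)).
\end{equation}

\section{Opers along geodesics}
\label{sec:opers}

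\subsection{The normalized parametrization}

Consider the bundle of Lie algebras $P=\bigoplus_jK^j\otimes\g_j$, with the connection $\nabla$ induced by the Chern connections.
By definition, the oper associated with $\vec\alpha$ is given by the Borel subbundle $\bigoplus_{j\ge0}K^j\otimes\g_j$ and the flat connection
\begin{equation}
\label{eq:connection}
D^{\vec\alpha}=\nabla+\ad\Big(\partial_z\otimes f+\sum_{i=1}^l\alpha_i(z)\,dz^{m_i}\otimes e_{m_i}\Big)\,dz+\ad\big(H(z)\,dz\otimes e\big)\,d\bar z.
\end{equation}
See \cite[Proposition 4.3]{San} and \cite[Section 3.4]{Lema}.
This formula is all we need to know about opers.

A unit vector $u\in T_xX=K_x^{-1}$ defines a frame $\iota_u:\g\to P_x$, which sends $y\in\g_j$ to $u^{-j}\otimes y$.
Rotating $u$ changes this frame by an element of $\exp(i\RR\ad h)\subset U$.
We read the holonomy $\rho$ of $D^{\vec\alpha}$ in such a frame at the basepoint $x_0$.

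\subsection{Parallel transport}

\begin{lemma}
\label{lemma:ode}
Let $z(t)$ be a unit speed geodesic with velocity $u(t)$.
In the frames $\iota_{u(t)}$, the parallel transport of $D^{\vec\alpha}$ from $z(0)$ to $z(t)$ is the solution of
\begin{equation}
\label{eq:ode}
Y'=-\ad\big(e+f+b(t)\big)\,Y,\qquad Y(0)=\mathrm{Id},
\end{equation}
where $b(t)=\sum_ia_i(t)e_{m_i}$ and $a_i(t)=\alpha_i(u(t),\dots,u(t))$.
Moreover $\norm{b(t)}=\norm{h}\,|\vec\alpha|(z(t))$.
\end{lemma}

\begin{proof}
The velocity of a geodesic is parallel, so the frames are $\nabla$-parallel.
In a coordinate, $u=\dot z\,\partial_z$ and $H|\dot z|^2=1$.
Hence $u^{-1}=dz/\dot z=H\dot{\bar z}\,dz$ and $\alpha_i\dot z\,dz^{m_i}=a_i\,u^{-m_i}$.
Evaluating \eqref{eq:connection} on the velocity therefore gives $\frac{d}{dt}+\ad(f+b+e)$.
Finally, $|a_i|=\norm{\alpha_i}$, and the $e_{m_i}$ are orthogonal of norm $\norm{h}$.
\end{proof}

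\section{An explicit Anosov neighborhood}
\label{sec:criterion}

\subsection{An increasing Hermitian form}

The only analytic input is the following lemma.

\begin{lemma}
\label{lemma:form}
Let $A$ be a self-adjoint operator on a finite-dimensional Hermitian space $V$, and let $c\in\RR$ and $r>0$.
Suppose that $k\ge1$ eigenvalues of $A$ are at least $c+r$, and that the others are at most $c-r$.
Let $B(t)$ be continuous with $\norm{B(t)}_{op}\le r$, and let $Y'=(A+B(t))Y$ with $Y(0)=\mathrm{Id}$.
Then $\sigma_k(Y(t))\ge e^{ct}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $V_+$ be the sum of the eigenspaces with eigenvalue at least $c+r$.
Let $J$ act as $1$ on $V_+$ and as $-1$ on $V_+^\perp$, so that $J(A-c)\ge r$.
Given $v_0\in V_+$, put $v=Y(t)v_0$ and $Q=\langle Jv,v\rangle$.
Then
$$\tfrac12Q'-cQ=\langle J(A-c)v,v\rangle+\Real\langle JBv,v\rangle\ge r\norm{v}^2-r\norm{v}^2=0.$$
It follows that $\norm{v(t)}^2\ge Q(t)\ge e^{2ct}Q(0)=e^{2ct}\norm{v_0}^2$.
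Since $\dim V_+=k$, the min-max characterization of singular values gives the claim.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The element $\rho(\gamma)$ is the parallel transport around a geodesic loop at $x_0$ of length $T=d(\tilde x_0,\gamma\tilde x_0)$.
By Lemma \ref{lemma:ode}, it lies in $U\,Y(T)\,U$, where $Y$ solves \eqref{eq:ode}.

Put $A=-\ad(e+f)$ and $B=-\ad b$.
By Lemma \ref{lemma:lie}, $N$ eigenvalues of $A$ are at least $\sqrt2$ and the others are at most $0$.
By the same lemma and \eqref{eq:angle},
$$\norm{B}_{op}\le\sqrt2\,L\norm{h}\,|\vec\alpha|=\frac{\sqrt2\,|\vec\alpha|}{\sin\phimin}\le\frac1{\sqrt2}.$$
Lemma \ref{lemma:form}, with $c=r=1/\sqrt2$, gives $\sigma_N(\rho(\gamma))\ge e^{T/\sqrt2}$.
By \eqref{eq:sigmaN}, this is \eqref{eq:gap}.

Since $X$ is compact, the orbit map $\gamma\mapsto\gamma\tilde x_0$ is a quasi-isometry, so $\rho$ is $\Delta$-Anosov.
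The hypothesis also holds for $s\vec\alpha$ with $0\le s\le1$, and these opers form the required path.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:lema}]
The denominator in \eqref{eq:lema} equals $1-\norm{\alpha_1}+\frac14|\vec\alpha|^2$, and the right-hand side is at most $2\norm{h}$.
So, with or without its first term, \eqref{eq:lema} implies
$$\frac{lc_\g}{2}\,|\vec\alpha|^2\le2\norm{h}\Big(1+\frac14|\vec\alpha|^2\Big),
\qquad\text{that is,}\qquad
(lc_\g-\norm{h})\,|\vec\alpha|^2\le4\norm{h}.$$
For our value of $c_\g$ this reads $|\vec\alpha|^2\le\frac14\sin^2\phimin$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{rmk}
\label{rmk:variants}
Estimate \eqref{eq:gap} holds on every hyperbolic Riemann surface.
The conclusion therefore holds whenever the orbit map is a quasi-isometric embedding, that is, whenever the Fuchsian oper is itself Anosov.

In type $D_{2k}$, a normalized basis that is not orthogonal still gives $\norm{b}\le\sqrt2\norm{h}|\vec\alpha|$.
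Both proofs then go through with $\frac12$ replaced by $\frac1{2\sqrt2}$ in Theorem \ref{thm:main}, and $16$ by $32$ in Corollary \ref{coro:lema}.
\end{rmk}

\begin{rmk}
\label{rmk:pgln}
For $G=PGL_n(\CC)$ we can solve $Y'=-(e+f+b)Y$ on $\CC^n$ instead.
Here $\kappa(x,y)=2n\tr(xy)$ and $L^2=1/n$, so
$$\norm{b}_{op}\le\sqrt{\tr(bb^*)}=\frac{|\vec\alpha|}{\sqrt2\sin\phimin}.$$
If $|\vec\alpha|<\sin\phimin$ on $X$, this is bounded by some $r<1/\sqrt2$.
The eigenvalues $x_1>\dots>x_n$ of $-(e+f)$ are spaced $\sqrt2$ apart.
Applying Lemma \ref{lemma:form} to $Y$ and to $(Y^*)^{-1}$ gives $|\log\sigma_k(Y(t))-x_kt|\le rt$ for every $k$.
Thus $\log(\sigma_k/\sigma_{k+1})\ge(\sqrt2-2r)t$, and the oper is quasi-Hitchin.
For $n=2$ the condition is $\norm{\alpha_1}<1$ in curvature $-2$, which is the Ahlfors-Weill bound $\frac12$ in curvature $-1$.
\end{rmk}

\appendix

\section{The size of the constant}
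\label{app:example}

Here we prove Proposition \ref{prop:example}.
We build a differential that is nearly constant along a closed geodesic, and apply the Schwarz lemma to a ratio of eigenvalues of the holonomy.
Computing variations of eigenvalues at the Fuchsian locus by an integral over a closed geodesic is an idea from \cite{LW}; see also \cite{YZ}.

For $\g=\mathfrak{sl}_n(\CC)$ we have $l=m_l=n-1$, and we may take
$$e=\sum_{j=1}^{n-1}\sqrt{\tfrac{j(n-j)}2}\,E_{j,j+1},\qquad f=e^*,\qquad e_{m_l}=\nu E_{1n},\qquad\nu^2=\tr h^2=\frac{n(n^2-1)}{12}.$$
Then $\kappa(e,f)=n^2(n^2-1)/6$, and $\phi=\phimin=\phi_{\Theta_S}$ satisfies $\sin^2\phi=6/(n(n^2-1))$.

\subsection{A Poincar\'e series}

Write $X=\HH^2/\Gamma$ in the upper half-plane, so that the imaginary axis $\ell_0$ has stabilizer $\langle\gamma\rangle$ and covers a simple closed geodesic of length $T$.
The form $\xi=dz/(\sqrt2z)$ is $\gamma$-invariant and has norm $\sech(\sqrt2\,d(z,\ell_0))$.
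It takes the value $1$ on the upward unit tangent vectors of $\ell_0$.
Put
$$\omega_n=\sum_{g\in\langle\gamma\rangle\backslash\Gamma}g^*\xi^n.$$
The terms have norms $\sech^n(\sqrt2\,d(z,\ell))$, where $\ell$ runs over the lifts of the closed geodesic.

The number of lifts meeting a ball of radius $R$ is $O(e^{\sqrt2R})$, uniformly in the center.
Hence the series converges locally uniformly for $n\ge2$, and the sum of the norms for $n=2$ is bounded by a constant $M$.
Distinct lifts are at distance at least $2w$ for some $w>0$.
At any point, the terms other than that of a nearest lift therefore contribute at most
$$\varepsilon_n=M\sech^{n-2}(\sqrt2w),$$
which tends to $0$.
So $\omega_n\in H^0(X,K^n)$ satisfies $\norm{\omega_n}\le1+\varepsilon_n$, and its value $a(t)$ on the velocity of $\ell_0$ satisfies $|a(t)-1|\le\varepsilon_n$.

\subsection{Variation of the eigenvalues}

Let $x_1>\dots>x_n$ be the eigenvalues of $e+f$ on $\CC^n$, with unit eigenvectors $v_j$.
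The number $p_j=\langle E_{1n}v_j,v_j\rangle$ is the derivative at $s=0$ of the $j$-th eigenvalue of $e+f+sE_{1n}$.
Since
$$\det(x-e-f-sE_{1n})=\prod_j(x-x_j)-s\,\frac{(n-1)!}{2^{(n-1)/2}}$$
and $x_j-x_{j+1}=\sqrt2$, we find $p_j=(-1)^{j-1}2^{1-n}\binom{n-1}{j-1}$.

By Lemma \ref{lemma:ode}, the holonomy of the cyclic oper $s\omega_n$ around the closed geodesic is represented by $Y_s(T)$, where
$$Y_s'=-\big(e+f+s\nu\,a(t)E_{1n}\big)Y_s,\qquad Y_s(0)=\mathrm{Id}.$$
Let $\lambda_j(s)$ be the eigenvalue of $Y_s(T)$ with $\lambda_j(0)=e^{-Tx_j}$.
Variation of constants gives
$$(\log\lambda_j)'(0)=-\nu\,p_j\int_0^Ta(t)\,dt.$$

Suppose that the holonomy is $\Delta$-Anosov for all complex $s$ with $|s|<R$.
Applying the Anosov inequality to the powers of $\gamma$, we see that the eigenvalues of $Y_s(T)$ have distinct moduli, so they are holomorphic on this disk.
With $k=\lfloor n/2\rfloor$, the function $F=\log(\lambda_{k+1}/\lambda_k)$ maps the disk to the right half-plane, and
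$$F(0)=\sqrt2\,T,\qquad|F'(0)|\ge\nu\,2^{1-n}\binom nk(1-\varepsilon_n)\,T.$$
The Schwarz lemma gives $R\,|F'(0)|\le2F(0)$.
By Stirling's formula, $R\le(\sqrt{12\pi}+o(1))/n$.

Since $\sqrt{12\pi}<6.5$, for large $n$ there is an $s$ with $|s|<6.5/n$ for which the holonomy is not $\Delta$-Anosov.
The differential $\alpha=s\omega_n$ then satisfies $\norm{\alpha}\le7/n$ once $n$ is large.

\subsection{Checking the inequalities}

Center the disk model of $\tilde X$ at a given point, so that $H=2(1-|z|^2)^{-2}$.
Cauchy's estimate on the circle $|z|=n^{-1/2}$ gives
$$\norm{\nabla\alpha}(0)=\frac{|\alpha'(0)|}{2^{(n+1)/2}}\le\sqrt{\frac n2}\,\Big(1-\frac1n\Big)^{-n}\sup\norm{\alpha}\le\frac{21}{\sqrt n}.$$
If $c_\g\le n^3/40$, the left-hand side of \eqref{eq:lema} is therefore at most $\frac{49}{80}n^2+o(1)$.
The right-hand side is asymptotic to $\sqrt{2/3}\,n^2$, which is larger.

For $PGL_n(\CC)$, the inequality of \cite[Theorem 1.6]{Lema} reads
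$$\frac{\Big(c_l\norm{\alpha}^4+2m_l\norm{\alpha}^2+\frac{2\norm{\nabla\alpha}^2}{1+\norm{\alpha}^2/4}\Big)^{1/2}}{(2\cot\phi-\norm{\alpha})^2}\le\sqrt{\kappa(e,f)}\,\sin\phi,\qquad c_l=\frac{\kappa(e,f)}{\sin^2\phi}=O(n^7).$$
Its left-hand side is $O(n^{-3/2})$ and its right-hand side is $\sqrt n$.
This completes the proof of Proposition \ref{prop:example}. \qed

\begin{rmk}
The value of $c_\g$ suggested by \cite[Section 6.3]{Lema} is $\max|c_{ijpq}|^{1/2}$, where
$$c_{ijpq}=\frac{\kappa([e_{m_i},\theta e_{m_j}],[e_{m_p},\theta e_{m_q}])}{\kappa(e,f)}.$$
By Lemma \ref{lemma:lie} it is at most $\sqrt2/\sin\phi=O(n^{3/2})$, so Proposition \ref{prop:example} rules it out for large $n$.
One source of the discrepancy is the first lemma of that section, where $\sin\phi_\beta$ and $\cos\phi_\beta$ are interchanged between the proof and the statement.
\end{rmk}

\end{document}
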